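\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trs}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\Trf}{\operatorname{Tr}^{\flat}}
\newcommand{\Trsf}{\operatorname{Tr}^{\flat}_{\mathrm{s}}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Triangular matrices and Fried sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

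\begin{abstract}
To an Anosov vector field $Z$ and a flat vector bundle $F$ on a compact manifold $Y$, Bismut and Shen attached a nonzero element $\tau_{\nu}(i_{Z})$ of the line $\nu=\det H(Y,F)$. They showed that it is $C^{1}$ in families, and parallel for the Gauss--Manin connection if $F$ is flat on the total space. We give a short, self-contained proof of their theorem, with $C^{\infty}$ in place of $C^{1}$. The proof uses neither anisotropic Sobolev spaces nor structural stability. Its starting point is that in local Fourier series, time averages of the flow are triangular matrices up to rapidly decreasing ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a compact manifold of dimension $n$, let $Z$ be an Anosov vector field on $Y$, and let $F$ be a flat complex vector bundle. Fried \cite{Fried} asked whether the value at $0$ of the associated zeta function $R(\sigma)$ is a torsion invariant. When $0$ is a resonance, this value has to be corrected by a finite dimensional torsion. Bismut and Shen \cite{BS} made this correction for arbitrary $Z$ and $F$, and obtained an element of the line
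\[
\nu=\det H(Y,F).
\]
Our aim is to give a simpler proof of their main result \cite[Theorem 1.1]{BS}.

\subsection{The main result}
Let $(\Omega,d)$ be the de Rham complex of $Y$ with coefficients in $F$, and put $L=di_{Z}+i_{Z}d$. We first describe the construction of \cite[Section 7]{BS}. All the assertions it involves will be proved below.

The function $R(\sigma)$, and the resolvent $(L+\sigma)^{-1}$ viewed as an operator from smooth forms to currents, extend meromorphically to $\C$. Take $a>0$ such that the resolvent has no pole on the circle $|\sigma|=a$. Let $P_{<a}$ be the sum of its residues inside this circle, and put $V_{<a}=P_{<a}\Omega$. This is a finite dimensional graded space, and $P_{<a}:(\Omega,d)\to(V_{<a},d)$ is a quasi-isomorphism, so that $\det V_{<a}\simeq\nu$. The complex $(V_{<a},i_{Z})$ is exact, and so it has a torsion $\tau(i_{Z}|_{V_{<a}})\in\det V_{<a}$. Finally, the function
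\begin{equation}\label{eq:Rgt}
R_{>a}(\sigma)=R(\sigma)\prod_{p=0}^{n}\det\big((L+\sigma)|_{V^{p}_{<a}}\big)^{(-1)^{p+1}p}
\end{equation}
has no zero and no pole in the disk $|\sigma|\le a$. Set
\begin{equation}\label{eq:def}
\tau_{\nu}(i_{Z})=R_{>a}(0)^{-1}\,\tau(i_{Z}|_{V_{<a}})\in\nu .
\end{equation}

By a family, we mean a proper submersion $M\to S$ with fiber $Y$, a smooth vertical vector field $Z$ which is Anosov on each fiber, and a complex vector bundle with connection $(F,\nabla^{F})$ on $M$ which is flat on each fiber. The cohomology of the fibers may jump, but the lines $\nu$ form a smooth line bundle on $S$ \cite{Quillen,BF}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The nonzero element $\tau_{\nu}(i_{Z})$ of $\nu$ does not depend on $a$.
\item In a family, $\tau_{\nu}(i_{Z})$ is a $C^{\infty}$ section of $\nu$.
\item If $\nabla^{F}$ is flat on $M$, this section is parallel for the Gauss--Manin connection.
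\end{enumerate}
\end{theorem}

In \cite{BS}, the second assertion is obtained with $C^{1}$ regularity.

\subsection{The method of proof}
The difficulty is to control how the resolvent, its trace and the zeta function depend on $s\in S$ after they have been continued in $\sigma$. We deal with the three of them at once.

There is a quadratic form $q$ on $T^{*}Y$ which increases along the flow on the covectors that annihilate $Z$, and the same $q$ works for all nearby flows. Order the local Fourier modes by the value of $q$. Integration by parts shows that the matrix of a time average $A$ of $e^{-t(L+\sigma)}$ is a sum $B+K$, with $B$ strictly triangular and $K$ rapidly decreasing. The key observation is that a monotone chain joining two modes of size at most $\lambda$ has only $O(\log\lambda)$ terms. Hence, \emph{however large the norm of $B$ may be}, the entries of $G=\sum_{m\ge0}B^{m}$ are finite sums which grow polynomially, and so do all their derivatives in $(s,\sigma)$. It follows that $\det(1-KG)$ is smooth in $s$ and entire in $\sigma$. For a suitable time average, $R$ is an alternating product of such determinants, and the resolvent is given by an explicit formula in $G$ and $K$.

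Smoothness of $\tau_{\nu}(i_{Z})$ is then a matter of linear algebra. Flatness follows from one supertrace identity and from Cauchy's formula.

Besides standard facts on Fredholm determinants and Hodge theory, we only quote the determinant functor \cite{KM}, the basic operations on wave front sets \cite[Section 8.2]{Hormander}, the exponential bound on the number of closed orbits, and Guillemin's trace formula \cite{Guillemin}. No result on resonances is assumed.

\subsection{Relation to earlier work}
The continuation of $R$ is due to Giulietti, Liverani and Pollicott \cite{GLP}. Dyatlov and Zworski \cite{DZ} derived it from a bound on the wave front set of the resolvent, in the anisotropic Sobolev spaces of Faure and Sj\"ostrand \cite{FS}. Dang, Guillarmou, Rivi\`ere and Shen \cite{DGRS} made this bound uniform in $Z$, computed the variation of $R$ with the help of structural stability \cite{LMM}, and showed that $R(0)$ is locally constant as long as $0$ is not a resonance. Chaubet and Dang \cite{CD} removed this restriction for contact flows, using the perturbation theory of Guedes Bonthonneau \cite{GB}. The proof of the general case in \cite{BS} relies on \cite{FS,DZ,DGRS}, to which it adds estimates comparing the anisotropic spaces of nearby flows. Sections \ref{sec:tri}--\ref{sec:zeta} below replace all of this analysis.

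Several of our ingredients are borrowed. For hyperbolic diffeomorphisms, Baladi and Tsujii \cite{BT} split the transfer operator, in Fourier space, into a triangular part and a compact part, and they use the determinant $\det(1-K(1-B)^{-1})$. They invert $1-B$ by constructing anisotropic norms, where we count the length of chains. Increasing quadratic forms are a classical tool in hyperbolic dynamics, see Lewowicz \cite{Lewowicz}. The entire function in Proposition \ref{prop:w} is of the kind used by Gonek, Hughes and Keating \cite{GHK} for the Riemann zeta function. Proposition \ref{prop:var} is the variation formula of \cite{DGRS}, and our algebraic derivation of it is close to that of Schiavina and Stucker \cite{SS}. The quasi-isomorphism in Proposition \ref{prop:proj} is due to Dang and Rivi\`ere \cite{DR}. The formulas of Section \ref{sec:alg} and the gluing argument in Subsection \ref{subsec:constr} come from \cite{BS}, and the trivialization by spectral projectors in Subsection \ref{subsec:smooth} comes from \cite{CD,BS}.

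\subsection{Plan of the paper}
Section \ref{sec:alg} contains the finite dimensional algebra, and Section \ref{sec:tri} the results on infinite triangular matrices. In Section \ref{sec:anosov}, we show that Anosov flows produce such matrices. In Section \ref{sec:zeta}, we apply this to the zeta function and to the resolvent. Theorem \ref{thm:main} is proved in Section \ref{sec:section}.

\section{Torsion of finite dimensional complexes}\label{sec:alg}

In this section, we fix our conventions on determinants, we establish a supertrace identity, and we use it to differentiate the torsion of a differential of degree $-1$.

\subsection{Determinant lines}\label{subsec:det}
Let $V=\bigoplus V^{p}$ be a finite dimensional graded complex vector space. We denote by $N$ the operator equal to $p$ in degree $p$, by $[\,,]$ the supercommutator, and by $\Trs$ the supertrace. An automorphism $g$ of degree $0$ acts on $\det V=\bigotimes(\det V^{p})^{(-1)^{p}}$ by the scalar $\sdet g=\prod\det(g|_{V^{p}})^{(-1)^{p}}$.

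We use the determinant functor of Knudsen and Mumford \cite{KM}, with their signs. A differential $d$ of degree $1$ on $V$ gives an isomorphism $\det V\simeq\det H(V,d)$, which is natural under isomorphisms of complexes and compatible with direct sums. If $d$ is exact, $\tau(d)\in\det V$ denotes the element corresponding to $1$. Thus $\tau(gdg^{-1})=\sdet(g)\,\tau(d)$. A quasi-isomorphism induces an isomorphism of determinant lines. The latter is given by the torsion of the cone, so it is smooth when the complexes and the map vary smoothly.

\subsection{A supertrace identity}
\begin{proposition}\label{prop:susy}
Let $d,\delta$ be differentials of degrees $1,-1$, and put $L=[d,\delta]$. Let $\theta,X$ have degree $0$, and assume that $X$ commutes with $d$ and $\delta$. Then
\begin{equation}\label{eq:susy}
\Trs\big(N[d,[\theta,\delta]]X\big)=-\Trs(\theta LX).
\end{equation}
\end{proposition}
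\begin{proof}
Since $[N,d]=d$, cyclicity of the supertrace turns the left-hand side into
\[
\Trs(d[\theta,\delta]X)=\Trs(d\theta X\delta)-\Trs(d\delta\theta X)=-\Trs(L\theta X)=-\Trs(\theta LX).\qedhere
\]
\end{proof}

\subsection{The torsion $\tau(\delta)$}
Let $\delta$ be an exact differential of degree $-1$ on $V$. There is a differential $\kappa$ of degree $1$ with $[\kappa,\delta]=1$, for instance $\delta^{*}[\delta,\delta^{*}]^{-1}$ for a Hermitian metric. It is exact, and we put
\[
\tau(\delta)=\tau(\kappa).
\]
If $\kappa'$ is another choice, then $g=\kappa'\delta+\delta\kappa=1+(\kappa'-\kappa)\delta$ satisfies $g\kappa=\kappa'g$ and $(g-1)^{2}=0$, so that $\tau(\kappa')=\tau(\kappa)$. Clearly $\tau(\delta)$ is multiplicative in direct sums. It is normalized as in \cite[Section 2]{BS}.

\begin{proposition}\label{prop:tau}
If $d$ is a differential of degree $1$ and $L=[d,\delta]$ is invertible, then $d$ is exact and
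\begin{equation}\label{eq:comp}
\tau(d)=\sdet(L^{N})\,\tau(\delta).
\end{equation}
If $\delta_{s}$ is a smooth family of exact differentials of degree $-1$, then $\tau(\delta_{s})$ is smooth. If at some point $\pa_{s}\delta_{s}=[\theta,\delta_{s}]$, with $\theta$ of degree $0$, then at this point
\begin{equation}\label{eq:dtau}
\pa_{s}\log\tau(\delta_{s})=\Trs\theta .
\end{equation}
\end{proposition}
\begin{proof}
We may take $\kappa=dL^{-1}$. Then $d=L^{N}\kappa L^{-N}$, which gives \eqref{eq:comp}. Now choose $\kappa$ for $\delta_{s_{0}}$. For $s$ near $s_{0}$, \eqref{eq:comp} gives $\tau(\delta_{s})=\sdet([\kappa,\delta_{s}]^{N})^{-1}\tau(\kappa)$. This is smooth, and its logarithmic derivative at $s_{0}$ is $-\Trs(N[\kappa,\pa_{s}\delta_{s}])$. Apply \eqref{eq:susy} with $d=\kappa$ and $X=1$.
\end{proof}

\section{Infinite triangular matrices}\label{sec:tri}

This section involves no geometry. In Subsection \ref{subsec:classes}, we introduce some classes of matrices. In Subsection \ref{subsec:neumann}, we invert $1-B$ for triangular $B$, and in Subsection \ref{subsec:fred}, we treat rapidly decreasing perturbations of $B$.

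\subsection{Classes of matrices}\label{subsec:classes}
Let $I$ be a countable set. Suppose that each $j\in I$ has a size $\br{j}\ge1$ and a height $q_{j}\in\R$, and that for some $C_{0}\ge1$,
\[
\sum_{j}\br{j}^{-n-1}<\infty,\qquad |q_{j}|\le C_{0}\br{j}^{2}.
\]
Put $\lambda_{jk}=\br{j}^{2}+\br{k}^{2}$. We define a strict partial order on $I$ by
\[
j\succ k\quad\Longleftrightarrow\quad q_{j}-q_{k}\ge2\lambda_{jk}.
\]
Let $\cH^{\ell}$ be the Hilbert space of sequences with $\sum\br{j}^{2\ell}|u_{j}|^{2}<\infty$. Unless otherwise stated, operator norms refer to $\cH=\cH^{0}$.

Let $\cO$ be an open ball in a Euclidean space. Our matrices $X=(X_{jk})_{j,k\in I}$ depend on $(s,\sigma)$ in an open subset of $\cO\times\C$. Their entries are always smooth, and holomorphic in $\sigma$.

\begin{definition}
We say that $X$ is
\begin{itemize}
\item \emph{tempered} if on each compact set of parameters, each derivative of $X_{jk}$, of any order $\ge0$, is $O(\lambda_{jk}^{\ell})$ for some $\ell$;
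\item \emph{negligible} if these bounds hold for every $\ell\in\R$;
\item \emph{triangular} if it is tempered and $X_{jk}=0$ unless $j\succ k$;
\item \emph{admissible} if it is tempered, and if it is negligible on the set of $(j,k)$ such that $q_{j}-q_{k}<\lambda_{jk}$.
\end{itemize}
\end{definition}

\subsection{The Neumann series of a triangular matrix}\label{subsec:neumann}
\begin{proposition}\label{prop:chain}
\leavevmode
\begin{enumerate}
\item A product of two triangular matrices is triangular.
\item If $B$ is triangular and $\|B\|$ is locally bounded, then $\sum_{m\ge1}B^{m}$ is a finite sum in each entry, and it is triangular.
\item If $K$ is negligible, and if each of $B_{1},B_{2}$ is triangular or equal to $1$, then $B_{1}KB_{2}$ is admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a chain $j=j_{0}\succ\dots\succ j_{m}=k$, and put $\lambda=\lambda_{jk}$. Since $q_{j}-q_{k}\le C_{0}\lambda$, the chain lies in the set $I_{\lambda}=\{l:\br{l}^{2}\le C_{0}\lambda\}$, whose cardinality is polynomially bounded in $\lambda$. This proves (1).

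Let $h(x)=\int_{0}^{x}(1+|u|)^{-1}du$. If $l\succ l'$, then
\[
h(q_{l})-h(q_{l'})\ge\frac{2\lambda_{ll'}}{1+C_{0}\lambda_{ll'}}\ge\frac{2}{1+C_{0}}.
\]
Summing along the chain, we get
\begin{equation}\label{eq:log}
m\le(1+C_{0})\log(1+C_{0}\lambda).
\end{equation}
So $(B^{m})_{jk}$ vanishes unless \eqref{eq:log} holds, and it is an entry of $B_{\lambda}^{m}$, where $B_{\lambda}$ is the restriction of $B$ to $I_{\lambda}\times I_{\lambda}$. On a compact set of parameters, $\|B_{\lambda}\|\le\|B\|\le C$ with $C\ge1$, and the norm of each derivative of $B_{\lambda}$ is polynomially bounded in $\lambda$. A derivative of order $b$ of $B_{\lambda}^{m}$ is a sum of $m^{b}$ products, in each of which at most $b$ factors are differentiated. Its norm is therefore $O(m^{b}C^{m}\lambda^{\ell})$, with $\ell$ independent of $m$. By \eqref{eq:log}, the sum of these bounds over $m$ is polynomially bounded in $\lambda$. This proves (2).

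The entries of $B_{1}KB_{2}$ are $\sum_{j',k'}(B_{1})_{jj'}K_{j'k'}(B_{2})_{k'k}$, so this matrix is tempered. In a nonzero term, $j\succeq j'$ and $k'\succeq k$. Hence
\[
q_{j}\ge2\br{j}^{2}-(C_{0}+2)\br{j'}^{2},\qquad -q_{k}\ge2\br{k}^{2}-(C_{0}+2)\br{k'}^{2}.
\]
If $q_{j}-q_{k}<\lambda_{jk}$, this forces $\lambda_{jk}\le(C_{0}+2)\lambda_{j'k'}$, and (3) follows from the decay of $K$.
\end{proof}

\subsection{A Fredholm determinant}\label{subsec:fred}
From now on, $\sigma\gg1$ means that $\sigma$ is real and large enough.

\begin{theorem}\label{thm:matrix}
Let $A=B+K$ be defined on $\cO\times\C$, with $B$ triangular and $K$ negligible. Assume that $\|A\|$ is locally bounded, and that $\|A\|,\|B\|<1$ for $\sigma\gg1$. Then there are a smooth function $D$ on $\cO\times\C$, entire in $\sigma$, and an admissible matrix $X$ defined where $D\ne0$, such that for $\sigma\gg1$,
\begin{equation}\label{eq:DX}
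D=\exp\sum_{j}\big(\log(1-A)\big)_{jj},\qquad X=-(1-A)^{-1}\pa_{\sigma}A .
\end{equation}
For fixed $s$, $X$ is meromorphic on $\C$, with polar parts of finite rank.
\end{theorem}
\begin{proof}
A matrix with absolutely summable entries is of trace class. In particular, $\|K\|$ and $\|B\|$ are locally bounded. By Proposition \ref{prop:chain}, $G=\sum_{m\ge0}B^{m}$ is tempered. Fix a bounded open set of parameters, relatively compact in $\cO\times\C$, and an integer $b$. There is $\ell_{0}$ such that on this set, the derivatives of order $\le b+1$ of $(KG)_{jk}$ are $O(\br{j}^{-\ell}\br{k}^{\ell_{0}})$ for all $\ell$. So for all large $\ell$, $KG$ is a $C^{b}$ family of trace class operators on $\cH^{\ell}$, holomorphic in $\sigma$. Put
\[
D=\det(1-KG).
\]
This is the sum of the principal minors of $-KG$, so it does not depend on $\ell$. Therefore $D$ is smooth, and entire in $\sigma$.

Where $D\neq0$, put $K'=(1-KG)^{-1}K$. For all large $\ell$, this is a $C^{b}$ family of bounded operators $\cH^{-\ell}\to\cH^{\ell}$, so $K'$ is negligible. Put
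\begin{align*}
-X&=G\pa_{\sigma}A+GK'(G\pa_{\sigma}A)\\
&=G\pa_{\sigma}B+GK'(G\pa_{\sigma}B)+G(\pa_{\sigma}K+K'G\pa_{\sigma}K).
\end{align*}
Here $G-1$ and $G\pa_{\sigma}B$ are triangular, and the last bracket is negligible. By Proposition \ref{prop:chain}, $X$ is admissible.

Let $\sigma\gg1$. Then $G=(1-B)^{-1}$ on $\cH$, and $1-A=(1-KG)(1-B)$. So $(1-A)^{-1}=G+GK'G$, which gives the formula for $X$. For $u\in[0,1]$, the two functions
\[
\log\det(1-uKG),\qquad\Tr\big(\log(1-B-uK)-\log(1-B)\big)
\]
vanish at $u=0$, and both have the derivative $-\Tr(K(1-B-uK)^{-1})$. Since the diagonal of $\log(1-B)$ is zero, we get the formula for $D$.

In particular, $D(s,\cdot)$ is not identically zero. On any disk, and for $\ell$ large, the analytic Fredholm theorem shows that $K':\cH^{-\ell}\to\cH^{\ell}$ is meromorphic with polar parts of finite rank. The tempered matrices $G$ and $G\pa_{\sigma}A$ are holomorphic families of operators $\cH^{\ell}\to\cH^{-\ell}$. The last assertion follows.
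\end{proof}

\section{Anosov vector fields and local Fourier series}\label{sec:anosov}

We now produce matrices of the above kind. The quadratic form $q$ is constructed in Subsection \ref{subsec:q}, and the Fourier modes in Subsection \ref{subsec:modes}. In Subsection \ref{subsec:wf}, we express admissibility in terms of wave front sets. In Subsection \ref{subsec:avg}, we estimate the matrix of a time average of the flow.

Theorem \ref{thm:main} is local on $S$. We may therefore fix $Y$ and the bundle $F$, and let $Z$ and the flat connection depend smoothly on $s$ in a neighborhood of the closure of a small ball $\cO$ centered at $0$. We write $\delta=i_{Z}$, and we often omit $s$ from the notation. Let $\varphi_{t}$ be the flow of $Z$. The operator $U_{t}=e^{-tL}$ is the pull-back by $\varphi_{-t}$, combined with parallel transport in $F$. By Gronwall's lemma, each derivative in $(s,t,y)$ of the flow and of the parallel transport grows at most exponentially in $t$. So does the norm of $U_{t}$ on square integrable forms. Since $Z$ does not vanish, we can fix $r>0$ such that for $s\in\cO$, there is no closed orbit of period $\le2r$.

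\subsection{An increasing quadratic form}\label{subsec:q}
Fix a Riemannian metric on $Y$.

\begin{proposition}\label{prop:q}
If $\cO$ is small enough, there are a smooth quadratic form $q$ on $T^{*}Y$ and $C>0$ such that for $s\in\cO$, $t\ge r$, $\eta\in T^{*}_{y}Y$ and $\xi\in T^{*}_{\varphi_{t}y}Y$,
\begin{equation}\label{eq:q}
q(\xi)-q(\eta)\ge4\big(|\xi|^{2}+|\eta|^{2}\big)-Ct\big(\xi(Z)^{2}+|\eta-\varphi_{t}^{*}\xi|^{2}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi_{t}=\varphi_{-t}^{*}$ be the lifted flow on $T^{*}Y$, and let $\mathcal{Z}$ be its generator. It preserves the function $\xi(Z)$. Take first $s=0$. Since $Z$ is Anosov, $\{\xi(Z)=0\}$ is the sum of two invariant subbundles, one exponentially expanded by $\Phi_{t}$ and the other exponentially contracted. So for $t_{0}$ large, $|\Phi_{t_{0}}\xi|^{2}+|\Phi_{-t_{0}}\xi|^{2}\ge3|\xi|^{2}$ whenever $\xi(Z)=0$. Put
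\[
q(\xi)=\int_{0}^{t_{0}}\big(|\Phi_{t}\xi|^{2}-|\Phi_{-t}\xi|^{2}\big)dt .
\]
Then $\mathcal{Z}q=|\Phi_{t_{0}}\xi|^{2}+|\Phi_{-t_{0}}\xi|^{2}-2|\xi|^{2}$. By compactness, the quadratic form $\mathcal{Z}q+C\xi(Z)^{2}$ is positive definite for $C$ large. With the same $q$ and $C$, this remains true for small $s$.

We integrate this form along the orbit from $\eta'=\varphi_{t}^{*}\xi$ to $\xi$. Since $t\ge r$, and since norms change by a bounded factor in time $r$, there is $c>0$ such that
\[
q(\xi)-q(\eta')+Ct\,\xi(Z)^{2}\ge c\big(|\xi|^{2}+|\eta'|^{2}\big).
\]
Moreover, $q(\eta)\le q(\eta')+\frac{c}{2}|\eta'|^{2}+C'|\eta-\eta'|^{2}$ and $|\eta'|^{2}\ge\frac12|\eta|^{2}-|\eta-\eta'|^{2}$. Multiplying $q$ by $16/c$ and enlarging $C$, we obtain \eqref{eq:q}.
\end{proof}

\subsection{The Fourier modes}\label{subsec:modes}
Cover $Y$ by finitely many charts $W$, identified with open subsets of $(0,1)^{n}$, on which $\Lambda(T^{*}Y)\otimes F$ has a frame $(\varepsilon_{\mu})$ made of homogeneous forms. Take them so small that any two covectors $\xi,\xi'$ over $W$ with the same components satisfy
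\begin{equation}\label{eq:small}
|q(\xi)-q(\xi')|\le\tfrac12|\xi'|^{2},\qquad|\xi|^{2}\ge\tfrac34|\xi'|^{2}.
\end{equation}
Choose a point in each $W$, and real functions $\chi_{W}\in C^{\infty}_{c}(W)$ with $\sum\chi_{W}^{2}=1$.

Let $I$ be the set of triples $j=(W,\mu,\omega)$ with $\omega=\omega_{j}\in2\pi\Z^{n}$. Let $\xi_{j}$ be the covector $\omega\cdot dx$ at the chosen point of $W$. We are in the setting of Section \ref{sec:tri}, with
\[
\br{j}^{2}=1+|\xi_{j}|^{2},\qquad q_{j}=q(\xi_{j}).
\]
For a form $u$ equal to $\sum u^{\mu}\varepsilon_{\mu}$ on $W$, put
\[
e_{j}=\chi_{W}e^{i\omega\cdot x}\varepsilon_{\mu},\qquad e_{j}^{*}(u)=\int\chi_{W}e^{-i\omega\cdot x}u^{\mu}dx .
\]
Expanding $\chi_{W}u^{\mu}$ in Fourier series gives $u=\sum e_{j}^{*}(u)e_{j}$.

The matrix of an operator $X$ is defined by $X_{jk}=e_{j}^{*}(Xe_{k})$. By Parseval's formula, this is a continuous and multiplicative linear map from bounded operators on square integrable forms to bounded operators on $\cH$. In the other direction, a tempered matrix defines an operator $\sum X_{jk}\,e_{j}\otimes e_{k}^{*}$ from $\Omega$ to currents. An operator is recovered from its matrix in this way.

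\subsection{Wave front sets and flat traces}\label{subsec:wf}
Let $\cE$ be the space of $F$-valued currents with wave front set in $\{q\ge0\}$. Let $\cA$ be the space of operators from $\Omega$ to currents whose kernel has its wave front set in
\[
\Gamma=\big\{(\xi,\eta)\ne0:\ q(\xi)-q(\eta)\ge\tfrac14(|\xi|^{2}+|\eta|^{2})\big\}.
\]
Both spaces carry the notion of convergence of \cite[Definition 8.2.2]{Hormander}, for which smooth elements are sequentially dense. A family in $\cE$ or $\cA$ is called smooth if it is a smooth family of distributions, and if each derivative is locally bounded for the seminorms in that definition. Difference quotients and Riemann sums then converge in $\cE$ or $\cA$.

If $(\xi,\eta)\in\Gamma$ and $q(\eta)\ge0$, then $q(\xi)>0$. Also, $\Gamma$ does not meet the conormal bundle of the diagonal. The rules for products, restrictions and push-forwards \cite[Section 8.2]{Hormander}, \cite{BDH} therefore give the following two facts.
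\begin{itemize}
\item Operators in $\cA$ act on $\cE$, and the map $\cA\times\cE\to\cE$ is sequentially continuous.
\item The kernel of $X\in\cA$ can be restricted to the diagonal. Integrating its pointwise trace or supertrace gives sequentially continuous linear forms $\Trf$ and $\Trsf$ on $\cA$.
\end{itemize}
These operations preserve smooth families. By density, $\Trsf$ vanishes on supercommutators of elements of $\cA$ with differential operators. So \eqref{eq:susy} holds for $\Trsf$, with the same proof, if $X\in\cA$ and $\theta$ is a bundle endomorphism. If $X\in\cA$ has finite rank, then $\Trf X$ is its ordinary trace on $\cE$. Indeed, its kernel is a finite sum $\sum v_{m}\otimes v_{m}^{*}$, where $v_{m}$ and $v_{m}^{*}$ have their wave front sets in $\{q>0\}$ and $\{q<0\}$, and both traces equal $\sum v_{m}^{*}(v_{m})$.

\begin{proposition}\label{prop:wf}
An admissible matrix defines a smooth family in $\cA$, holomorphic in $\sigma$. If $X\in\cA$ and $\sum|X_{jj}|<\infty$, then $\Trf X=\sum X_{jj}$.
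\end{proposition}
\begin{proof}
The part of the kernel that corresponds to two given charts and two given frame vectors is
\[
\chi_{W}(x)\chi_{W'}(y)\sum X_{jk}\,e^{i(\omega_{j}\cdot x-\omega_{k}\cdot y)}.
\]
The terms with $q_{j}-q_{k}<\lambda_{jk}$ add up to a smooth function. By \eqref{eq:small}, the frequencies $\zeta_{jk}=(\omega_{j},-\omega_{k})$ of the other terms lie in a closed cone $\mathcal{C}\subset\R^{2n}\setminus0$ with $W\times W'\times\mathcal{C}\subset\Gamma$. After multiplication by a test function, their sum has a Fourier transform $\sum X_{jk}\phi(\zeta-\zeta_{jk})$, with $\phi$ a Schwartz function. On a closed cone disjoint from $\mathcal{C}$, we have $|\zeta-\zeta_{jk}|\ge c(|\zeta|+|\zeta_{jk}|)$, so this transform decreases rapidly there. The same applies to derivatives in the parameters, and the first assertion follows.

For the second one, fix $W$ and $\mu$. Multiply the $(\mu,\mu)$ component of the kernel by $\chi_{W}(x)\chi_{W}(y)$, and push it forward by $(x,y)\mapsto x-y\in\R^{n}/\Z^{n}$. The result is smooth near $0$, and its value at $0$ is the contribution of $(W,\mu)$ to $\Trf X$. Its Fourier coefficients are the corresponding $X_{jj}$, so this value is their sum.
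\end{proof}

Accordingly, we also write $\Trf X=\sum X_{jj}$ for any operator with a summable diagonal, and similarly for $\Trsf$.

\subsection{Time averages of the flow}\label{subsec:avg}
Let $Q=(Q_{t})_{t\in\R}$ be a smooth family of differential operators of order $\le1$ on $\Omega$, independent of $s$, and zero for $t\le r$. Most often, $Q$ will be a scalar function of $t$. Let $\|Q\|_{\ell}$ be the supremum of $e^{\ell t}$ times the absolute values of the derivatives of order $\le\ell$ in $(t,y)$ of its coefficients. Put
\[
U[Q]=\int_{0}^{\infty}Q_{t}U_{t}\,dt .
\]

\begin{proposition}\label{prop:osc}
Let $\pa$ be a derivative of order $b\ge0$ in $s$, and let $\ell\ge0$. There are $C,\ell'$ such that for $s\in\cO$,
\[
|\pa U[Q]_{jk}|\le C\|Q\|_{\ell'}\cdot
\begin{cases}
\lambda_{jk}^{b+1}&\text{if }j\succ k,\\
\lambda_{jk}^{-\ell}&\text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
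In $e_{j}^{*}(Q_{t}U_{t}e_{k})$, we transpose $Q_{t}$ and we substitute $x=\varphi_{t}y$. Then $\pa U[Q]_{jk}$ becomes a polynomial of degree $\le b+1$ in $\omega_{j}$, with coefficients of the form
\[
\iint e^{i\phi}\beta\,dy\,dt,\qquad\phi(t,y)=\omega_{k}\cdot y-\omega_{j}\cdot\varphi_{t}(y).
\]
The amplitude $\beta$ is smooth and does not depend on $\omega_{j},\omega_{k}$. It is supported where $t\ge r$ and where $y$ and $\varphi_{t}y$ lie in the supports of the two cutoffs. Each of its derivatives is $O(e^{(C-\ell')t}\|Q\|_{\ell'})$ for $\ell'$ large, with $C$ independent of $\ell'$. This gives the bound $\lambda_{jk}^{b+1}$ for all $j,k$.

Assume that $j\not\succ k$. We may also assume that $\lambda=\lambda_{jk}\ge24$. Let $\xi$ and $\eta$ be the covectors at $\varphi_{t}y$ and $y$ with components $\omega_{j}$ and $\omega_{k}$. Then
\[
\pa_{t}\phi=-\xi(Z),\qquad d_{y}\phi=\eta-\varphi_{t}^{*}\xi .
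\]
By \eqref{eq:small}, $q(\xi)-q(\eta)\le\frac52\lambda$ and $4(|\xi|^{2}+|\eta|^{2})\ge3\lambda-6$. So \eqref{eq:q} gives
\[
Ct\,|\nabla_{t,y}\phi|^{2}\ge\lambda/4 .
\]
On the other hand, each derivative of $\phi$ is $O(\lambda^{1/2}e^{Ct})$. We integrate by parts $m$ times in $(t,y)$, using $e^{i\phi}=-i|\nabla\phi|^{-2}\nabla\phi\cdot\nabla e^{i\phi}$. This gains a factor $\lambda^{-m/2}$ at the cost of a factor $O(e^{C_{m}t})$. It remains to take first $m$, then $\ell'$, large enough.
\end{proof}

Thus, if all the norms $\|Q\|_{\ell}$ are finite, the matrix of $U[Q]$ is the sum of a triangular and a negligible matrix, and $U[Q]$ is a smooth family in $\cA$. Also, since $j\not\succ j$, there is $\ell$ such that
\begin{equation}\label{eq:diag}
|U[Q]_{jj}|+|\nabla_{s}U[Q]_{jj}|\le C\|Q\|_{\ell}\br{j}^{-n-1}.
\end{equation}

\section{The Fried zeta function and the resolvent in families}\label{sec:zeta}

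In Subsection \ref{subsec:zeta}, we write $\log R$ as a flat supertrace. In Subsection \ref{subsec:cont}, we choose a time average to which Theorem \ref{thm:matrix} applies, and we continue $R$ and the resolvent. In Subsection \ref{subsec:var}, we differentiate $R$ with respect to $Z$.

Fix a smooth function $\rho$ on $\R$, equal to $0$ for $t\le r$ and to $1$ for $t\ge2r$. For $\sigma\gg1$, put
\[
g(t)=\rho(t)/t,\qquad g_{\sigma}(t)=e^{-t\sigma}g(t),\qquad T(\sigma)=U[e^{-t\sigma}\rho].
\]
Then
\begin{equation}\label{eq:res}
(L+\sigma)^{-1}=\int_{0}^{2r}(1-\rho(t))e^{-t\sigma}U_{t}\,dt+T(\sigma),
\end{equation}
and the first term is an entire family of operators on $\Omega$.

\subsection{The zeta function as a flat determinant}\label{subsec:zeta}
Let $T_{u}Y,T_{s}Y$ be the unstable and stable bundles, and let $n_{s}$ be the rank of $T_{s}Y$. If $\gamma$ is a primitive closed orbit of $Z$, let $t_{\gamma}$ be its period, and let $h_{\gamma}$ be the holonomy along $\gamma$ of $F$ twisted by the orientation bundle of $T_{s}Y$. The number of $\gamma$ with $t_{\gamma}\le t$ grows at most exponentially \cite[Lemma 2.2]{DZ}. For $\operatorname{Re}\sigma$ large, the Fried zeta function is
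\[
R(\sigma)=\prod_{\gamma}\det\big(1-e^{-t_{\gamma}\sigma}h_{\gamma}\big)^{(-1)^{n_{s}+1}}.
\]

Let $f$ be smooth, with compact support in $[r,\infty)$. Choose $y\in\gamma$, and let $\Pi_{\gamma}$ be the restriction of $d\varphi_{-t_{\gamma}}$ to $(T_{u}Y\oplus T_{s}Y)_{y}$. Guillemin's trace formula \cite[Theorem 8]{Guillemin}, \cite[Appendix B]{DZ} states that
\[
\Trf\big(U[f]|_{\Omega^{p}}\big)=\sum_{\gamma}\sum_{m\ge1}t_{\gamma}f(mt_{\gamma})\frac{\Tr\big(U_{mt_{\gamma}}|_{\Lambda^{p}(T_{y}^{*}Y)\otimes F_{y}}\big)}{|\det(1-\Pi_{\gamma}^{m})|}.
\]
We have $\sum_{p}(-1)^{p}p\Tr\Lambda^{p}(1\oplus\Pi_{\gamma}^{m})=-\det(1-\Pi_{\gamma}^{m})$. The sign of $\det(1-\Pi_{\gamma}^{m})$ is that of $(-1)^{n_{s}}\det(\Pi_{\gamma}^{m}|_{T_{s}Y})$. Hence
\[
\Trsf(NU[f])=\sum_{\gamma}\sum_{m\ge1}(-1)^{n_{s}+1}t_{\gamma}f(mt_{\gamma})\Tr h_{\gamma}^{m}.
\]
For $\sigma>\ell$, $g_{\sigma}$ is a limit of compactly supported functions in the norm $\|\cdot\|_{\ell}$. So by \eqref{eq:diag}, we may take $f=g_{\sigma}$, and we get
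\begin{equation}\label{eq:logR}
\log R(\sigma)=-\Trsf\big(NU[g_{\sigma}]\big),\qquad\sigma\gg1 .
\end{equation}

\subsection{Meromorphic continuation}\label{subsec:cont}
In view of \eqref{eq:DX} and \eqref{eq:logR}, we look for a time average $A$ with $1-A=\exp(-U[g_{\sigma}])$. Using convolution in $t$, put
\[
w=\sum_{m\ge1}\frac{(-1)^{m-1}}{m!}\,g^{*m}.
\]
Since $g^{*m}$ vanishes for $t\le mr$, the sum is locally finite. So $w$ is smooth, and it vanishes for $t\le r$.

\begin{proposition}\label{prop:w}
All the norms $\|w\|_{\ell}$ are finite.
\end{proposition}
\begin{proof}
Write $\widehat f(z)=\int e^{-tz}f(t)dt$. For $\operatorname{Re}z>0$, we have $\widehat w=1-e^{-\widehat g}$ and $\pa_{z}\widehat g=-\psi(z)/z$, where $\psi=\widehat{\rho'}$. The function $\psi$ is entire, and $\psi(0)=1$. So $\widehat g+\log z$ extends to an entire function, and therefore so does $\widehat w$.

On each half-plane $\operatorname{Re}z\ge-c$, $\psi(z)=O(|z|^{-m})$ for all $m$. By analytic continuation,
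\[
\widehat w(z)=1-\exp\Big(-\int_{0}^{\infty}\frac{\psi(z+u)}{z+u}\,du\Big),\qquad\operatorname{Im}z\ne0 .
\]
Hence $\widehat w$ decreases rapidly in each vertical strip. In the inversion formula $w(t)=\frac{1}{2\pi i}\int e^{tz}\widehat w(z)dz$, we may therefore differentiate under the integral and move the contour to $\operatorname{Re}z=-\ell$.
\end{proof}

\begin{theorem}\label{thm:cont}
There are smooth functions $D_{0},\dots,D_{n}$ on $\cO\times\C$, entire in $\sigma$ and nonzero for $\sigma\gg1$, with the following properties. On the set where $D=\prod D_{p}$ does not vanish, $T$ extends to a smooth family in $\cA$, holomorphic in $\sigma$. For fixed $s$, $T$ is meromorphic on $\C$ with polar parts of finite rank. Moreover,
\begin{equation}\label{eq:RD}
R=\prod_{p=0}^{n}D_{p}^{(-1)^{p}p},\qquad\pa_{\sigma}\log D_{p}=\Trf\big(T|_{\Omega^{p}}\big).
\end{equation}
\end{theorem}
\begin{proof}
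By Proposition \ref{prop:w}, $A=U[e^{-t\sigma}w]$ is defined for all $\sigma\in\C$, and its norm on square integrable forms is locally bounded. By Proposition \ref{prop:osc}, its entries with $j\succ k$ form a triangular matrix $B$, and the others form a negligible matrix $K$. Since $w$ vanishes for $t\le r$, each norm $\|e^{-t\sigma}w\|_{\ell}$ tends to $0$ as $\sigma\to+\infty$. So do the norms of $A$ and $K$, hence also that of $B$.

For scalar functions, $U[f_{1}]U[f_{2}]=U[f_{1}*f_{2}]$. Therefore, for $\sigma\gg1$,
\[
\log(1-A)=-U[g_{\sigma}],\qquad-(1-A)^{-1}\pa_{\sigma}A=-\pa_{\sigma}U[g_{\sigma}]=T(\sigma).
\]
The left-hand sides are series in $A,\pa_{\sigma}A$ without constant term, so the same identities hold for the matrices. We apply Theorem \ref{thm:matrix} in each degree $p$, and then Proposition \ref{prop:wf}. This gives the extension of $T$, and functions $D_{p}$ such that $\log D_{p}=-\Trf(U[g_{\sigma}]|_{\Omega^{p}})$ for $\sigma\gg1$. For such $\sigma$, the first identity in \eqref{eq:RD} is \eqref{eq:logR}, and the second follows by termwise differentiation, which \eqref{eq:diag} allows. Both persist by analytic continuation.
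\end{proof}

\subsection{The variation of the zeta function}\label{subsec:var}
Here we assume that $d$ does not depend on $s$. A dot denotes the derivative at $s=0$ in a given direction, and the other quantities are taken at $s=0$. Choose a smooth $1$-form $\alpha$ with $\alpha(Z)=1$, and put $\theta=-\alpha\wedge i_{\dot Z}$. Since $[\delta,\alpha\wedge]=1$ and $[\delta,i_{\dot Z}]=0$,
\begin{equation}\label{eq:theta}
\dot\delta=[\theta,\delta],\qquad\dot L=[d,[\theta,\delta]].
\end{equation}

\begin{proposition}\label{prop:var}
If $D(0,\sigma)\ne0$, then
\begin{equation}\label{eq:var}
\dot R(\sigma)/R(\sigma)=\sigma\Trsf\big(\theta T(\sigma)\big).
\end{equation}
\end{proposition}
\begin{proof}
The operators $U_{u}\dot LU_{-u}$ are differential operators of order $\le1$, and so are the $Q_{t}=\int_{0}^{t}(t-u)U_{u}\dot LU_{-u}du$. Duhamel's formula and an integration by parts in $u$ give
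\[
\dot U_{t}=-\Big(\int_{0}^{t}U_{u}\dot LU_{-u}du\Big)U_{t}=-t\dot LU_{t}+[L,Q_{t}U_{t}].
\]
Let $f$ be smooth, with compact support in $[r,\infty)$. Then $U[fQ]\in\cA$, so $N[L,U[fQ]]=[L,NU[fQ]]$ has zero flat supertrace. We apply \eqref{eq:susy} to $X=U[tf]$, for which $LX=U[(tf)']$. By \eqref{eq:theta}, we get
\[
\Trsf\big(N\dot U[f]\big)=-\Trsf\big(N\dot LU[tf]\big)=\Trsf\big(\theta U[(tf)']\big).
\]
By \eqref{eq:diag}, the equality of the two outer terms extends to $f=g_{\sigma}$ for $\sigma\gg1$. In this case, $(tf)'=e^{-t\sigma}\rho'-\sigma e^{-t\sigma}\rho$. The kernel of $U[e^{-t\sigma}\rho']$ vanishes near the diagonal, because no period lies in $[r,2r]$. So \eqref{eq:logR} gives \eqref{eq:var} for $\sigma\gg1$. By Theorem \ref{thm:cont}, both sides of \eqref{eq:var} are holomorphic on the connected set where $D(0,\sigma)\ne0$.
\end{proof}

\section{The section $\tau_{\nu}(i_{Z})$}\label{sec:section}

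We can now prove Theorem \ref{thm:main}. Its three parts are established in the three subsections below.

\subsection{Construction of the section}\label{subsec:constr}
In this subsection, $s$ is fixed. By \eqref{eq:res} and Theorem \ref{thm:cont}, $(L+\sigma)^{-1}:\Omega\to\cE$ extends meromorphically to $\C$. The extension is still a right inverse of $L+\sigma$, and it still commutes with $N,d,\delta$. For $z\in\C$, let $P_{z}$ be its residue at $-z$. This is also the residue of $T$, so it is an operator of finite rank in $\cA$. By density, $P_{z}$ commutes with $N,d,\delta$ on $\cE$, and $P_{z}\cE=P_{z}\Omega$. We denote this space by $V_{z}$. As in the introduction,
\[
P_{<a}=\sum_{|z|<a}P_{z},\qquad V_{<a}=P_{<a}\Omega .
\]
By uniqueness of meromorphic continuation, these are the spectral projectors and the spaces of resonant states used in \cite{BS}. They depend only on $Z$ and $F$.

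\begin{proposition}\label{prop:proj}
\leavevmode
\begin{enumerate}
\item The $P_{z}$ are projectors on $\cE$, $P_{z}P_{z'}=0$ for $z\ne z'$, and $L-z$ is nilpotent on $V_{z}$.
\item The order of $D_{p}$ at $-z$ is $\dim V_{z}^{p}$.
\item The complex $(V_{<a},\delta)$ is exact.
\item For the differential $d$, the inclusions of $\Omega$ and $V_{<a}$ in $\cE$ are quasi-isomorphisms. The resulting isomorphism $H(\Omega)\simeq H(V_{<a})$ is induced by $P_{<a}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sum X_{m}(\sigma+z)^{m}$ be the Laurent series of the resolvent at $-z$, so that $X_{-1}=P_{z}$. On $\Omega$, the operator $(L-z)X_{m}+X_{m-1}$ is $1$ for $m=0$, and $0$ otherwise. So for $m$ large,
\[
(L-z)^{m}P_{z}=0,\qquad1-P_{z}=(-1)^{m-1}(L-z)^{m}X_{m-1}.
\]
Hence $P_{z}(1-P_{z})=0$ on $\Omega$, and by density on $\cE$. If $z\ne z'$, then $P_{z}P_{z'}$ is killed by powers of both $L-z$ and $L-z'$, so it vanishes. This proves (1). By \eqref{eq:RD}, the order in (2) is $\Trf(P_{z}|_{\Omega^{p}})=\dim V_{z}^{p}$. If $\alpha$ is a smooth $1$-form with $\alpha(Z)=1$, then $[\delta,P_{<a}\,\alpha\wedge]=1$ on $V_{<a}$, which gives (3).

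By Hodge theory, $1-[d,d^{*}\square^{-1}]$ is the projector on harmonic forms, where $\square^{-1}$ is the Green operator. Being pseudodifferential, $d^{*}\square^{-1}$ preserves $\Omega$ and $\cE$. So $\Omega\subset\cE$ is a quasi-isomorphism. Next, as maps $\Omega\to\cE$,
\[
1-P_{<a}=\Big[d,\ \frac{\delta}{2\pi i}\int_{|\sigma|=a}(L+\sigma)^{-1}\frac{d\sigma}{\sigma}\Big].
\]
So a closed form $u\in\Omega$ is cohomologous to $P_{<a}u$ in $\cE$, and $H(V_{<a})\to H(\cE)$ is onto. This map is also injective, since $P_{<a}$ is a retraction of $\cE$ on $V_{<a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By Proposition \ref{prop:proj} and \eqref{eq:RD}, $R_{>a}$ has no zero and no pole for $|\sigma|\le a$, and \eqref{eq:def} defines a nonzero element of $\nu$. If $a'>a$ is another radius, then $V_{<a'}=V_{<a}\oplus V'$, where $V'$ is stable under $d,\delta$ and $L$ is invertible on $V'$. Put $c=\sdet(L^{N}|_{V'})$. The isomorphism $\det V_{<a}\simeq\nu\simeq\det V_{<a'}$ is the tensor product with $\tau(d|_{V'})$. By \eqref{eq:comp}, it maps $\tau(\delta|_{V_{<a}})$ to $c\,\tau(\delta|_{V_{<a'}})$. Since $R_{>a}(0)=c\,R_{>a'}(0)$, the two radii give the same element of $\nu$.
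\end{proof}

\subsection{Smoothness}\label{subsec:smooth}
Choose $a$ such that $D(0,\sigma)\ne0$ for $|\sigma|=a$. After shrinking $\cO$, this holds for all $s\in\cO$. We now write $P_{s}$ for the projector $P_{<a}$ at the point $s$, and we put $V=P_{0}\Omega$. By Theorem \ref{thm:cont},
\begin{equation}\label{eq:P}
P_{s}=\frac{1}{2\pi i}\int_{|\sigma|=a}T(\sigma)\,d\sigma
\end{equation}
is a smooth family in $\cA$. Its rank $\Trf P_{s}$ is smooth, hence constant. The endomorphism $P_{0}P_{s}|_{V}$ is smooth in $s$ and equal to $1$ at $s=0$, so we may assume that it is invertible. Then $P_{s}:V\to P_{s}\Omega$ is injective, hence bijective. Composing $P_{s}:\cE\to P_{s}\Omega$ with the inverse of this bijection, we get the smooth family
\[
\Psi_{s}=(P_{0}P_{s}|_{V})^{-1}P_{0}P_{s}:\cE\to V,\qquad\Psi_{s}|_{V}=1,\qquad\Psi_{0}=P_{0}.
\]
Transported to $V$, the two differentials of $P_{s}\Omega$ become
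\begin{equation}\label{eq:transp}
\begin{aligned}
d'_{s}&=\Psi_{s}d_{s}|_{V}=d_{0}+\Psi_{s}(d_{s}-d_{0}),\\
\delta'_{s}&=\Psi_{s}\delta_{s}|_{V}=\delta_{0}+\Psi_{s}(\delta_{s}-\delta_{0}).
\end{aligned}
\end{equation}
They are smooth in $s$. By construction, the quasi-isomorphism $\Psi_{s}:(\Omega,d_{s})\to(V,d'_{s})$ maps $\tau_{\nu}(i_{Z})$ to
\begin{equation}\label{eq:local}
R_{>a}(0)^{-1}\,\tau(\delta'_{s})\in\det V .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The determinants in \eqref{eq:Rgt} are those of $[d'_{s},\delta'_{s}]+\sigma$ on $V^{p}$. So by \eqref{eq:RD}, $R_{>a}$ is smooth in $(s,\sigma)$ near the circle $|\sigma|=a$. By Cauchy's formula, it is also smooth inside the circle. By Proposition \ref{prop:tau}, \eqref{eq:local} is then smooth.

The smooth structure of $\nu$ is defined as follows \cite{Quillen,BF}. Take $b>0$ outside the spectrum of the Hodge Laplacian at $s=0$. For small $s$, the sums $C_{s}\subset\Omega$ of the eigenspaces with eigenvalue $<b$ form a smooth bundle of finite dimensional complexes that compute $H(Y,F)$, and $\nu\simeq\det C_{s}$ is an isomorphism of smooth line bundles. Now $\Psi_{s}:(C_{s},d_{s})\to(V,d'_{s})$ is a smooth family of quasi-isomorphisms. As recalled in Subsection \ref{subsec:det}, the induced isomorphism $\nu\simeq\det V$ is smooth. Hence $\tau_{\nu}(i_{Z})$ is smooth.
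\end{proof}

\subsection{Flatness}
\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
If $\nabla^{F}$ is flat on $M$, then $(F,\nabla^{F})$ is, over $\cO\times Y$, the pull-back of a flat bundle on $Y$. In this trivialization, $d$ does not depend on $s$, and the Gauss--Manin connection is the trivial one. By \eqref{eq:transp}, $d'_{s}=d$. Since $\Psi_{s}$ is a left inverse of the quasi-isomorphism $V\subset\cE$, the map that it induces in cohomology does not depend on $s$. As the origin is an arbitrary point of $S$, it is enough to show that the derivative of \eqref{eq:local} vanishes at $s=0$.

We use the notation of Subsection \ref{subsec:var}. By \eqref{eq:theta} and \eqref{eq:transp}, $\dot\delta'=P_{0}\dot\delta=[P_{0}\theta,\delta]$ on $V$. So by \eqref{eq:dtau}, the logarithmic derivative of $\tau(\delta'_{s})$ at $s=0$ is $\Trs(P_{0}\theta|_{V})$.

The function $\dot R_{>a}/R_{>a}$ is holomorphic for $|\sigma|\le a$, so its value at $0$ is its mean on the circle $|\sigma|=a$. The determinants in \eqref{eq:Rgt} do not contribute to this mean. Indeed, they are monic polynomials in $\sigma$ of constant degree with all their roots inside the circle, so their logarithmic derivatives in $s$ are holomorphic for $|\sigma|\ge a$ and vanish at infinity. By \eqref{eq:var} and \eqref{eq:P}, we get
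\[
\frac{\dot R_{>a}(0)}{R_{>a}(0)}=\frac{1}{2\pi i}\int_{|\sigma|=a}\frac{\dot R(\sigma)}{R(\sigma)}\,\frac{d\sigma}{\sigma}=\Trsf(\theta P_{0})=\Trs(P_{0}\theta|_{V}).
\]
The two logarithmic derivatives cancel in \eqref{eq:local}, and $\tau_{\nu}(i_{Z})$ is parallel.
\end{proof}

\end{document}
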